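\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Kk}{\mathcal K}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\MK}{MK}
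\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bAmp}{\overline{\Amp}}
\newcommand{\bMov}{\overline{\Mov}}

\begin{document}

\title[The relative cone conjecture for K\"ahler fibrations]{On the relative Morrison-Kawamata cone conjecture for K\"ahler fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the relative cone conjecture, for both movable and ample cones, for compact K\"ahler klt Calabi-Yau fiber spaces fibered by K3 surfaces, Enriques surfaces or hyperk\"ahler manifolds. Projectivity is not required of the total space, the base, the morphism or the fibers. For arbitrary smooth projective fibers without holomorphic $1$-forms, the K\"ahler statement is reduced to the projective conjectures for a very general fiber.
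\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper extends to compact K\"ahler spaces several cases of the following conjecture of Morrison, Kawamata and Totaro \cite{Mor93,Kaw97,Tot10}.

\begin{conjecture}\label{conj}
For a projective klt Calabi-Yau fiber space $f:(X,\De)\to S$, write $\Gamma_B$ and $\Gamma_A$ for the subgroups of $\GL(N^1(X/S)_\Rr)$ induced by $\PsAut(X/S,\De)$ and $\Aut(X/S,\De)$. There are rational polyhedral fundamental domains for
\begin{enumerate}
\item the action of $\Gamma_B$ on $\bMov^e(X/S)$, and
\item the action of $\Gamma_A$ on $\bAmp^e(X/S)$.
\end{enumerate}
\end{conjecture}

Both assertions make sense when $X$ and $S$ are compact K\"ahler spaces. One replaces divisors by $(1,1)$-classes, and identifies two classes if they have the same degree on all curves contracted by $f$. The resulting vector space contains a natural lattice, and $\Amp(X/S)$ is the image of the K\"ahler cone. The definitions are in Section \ref{subsec: cones}. They agree with the usual ones for projective $X$ and $S$.

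Li and Zhao \cite[Theorem 1.4]{LZ22} treated algebraic terminal K3 fibrations. They constructed a weak fundamental domain for the movable cone, and a fundamental domain when this cone contains no line. Li \cite{Li23} obtained weak fundamental domains and finiteness of models for terminal fibrations of relative dimension two, and Moraga and Stark \cite{MS24} obtained finiteness of models for klt pairs. H\"oring, Pacienza and Xie \cite{HPX24} studied projective families of hyperk\"ahler manifolds, and Gachet \cite{Gac25} proved descent results which apply to generic fibers. Li and Zheng \cite{LZh26} recently constructed fundamental domains for cones containing lines. Assuming good minimal models, Xu \cite{Xu26} settled the absolute conjecture for rationally connected pairs. All these works concern algebraic varieties. For a single hyperk\"ahler manifold, projective or not, see \cite{Mar11,AV17}.

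Our main result removes algebraicity from the theorem of Li and Zhao. It allows klt singularities and fibers of higher dimension, and it gives fundamental domains for both cones, degenerate or not.

\begin{theorem}\label{thm: main}
Let $f:(X,\De)\to S$ be a K\"ahler klt Calabi-Yau fiber space whose general fiber is a K3 surface, an Enriques surface or an irreducible hyperk\"ahler manifold. Then:
\begin{enumerate}
\item $\Gamma_B$ acts on $\bMov^e(X/S)$ with a rational polyhedral fundamental domain;
\item $\Gamma_A$ acts on $\bAmp^e(X/S)$ with a rational polyhedral fundamental domain;
\item $X/S$ has finitely many K\"ahler small modifications up to isomorphism over $S$;
\item every class in $\bMov^e(X/S)$ is semi-ample over $S$ on some small modification.
\end{enumerate}
\end{theorem}

There is also a result for arbitrary projective fibers, which is a K\"ahler counterpart of \cite[Theorem 6.1]{LZ22}. For a projective manifold $F$ with torsion canonical bundle, consider the following condition.
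\begin{enumerate}
\item[$(\star)$] Conjecture \ref{conj} (1) holds for $F$ over a point, and every rational class in $\bMov^e(F)$ is semi-ample on some minimal model of $F$.
\end{enumerate}
The second half of $(\star)$ is a special case of the existence of good minimal models.

\begin{theorem}\label{thm: fiber}
Let $f:(X,\De)\to S$ be a K\"ahler klt Calabi-Yau fiber space. Suppose that its very general fiber $F$ is a projective manifold with torsion canonical bundle, that $H^1(F,\Oo_F)=0$, and that $F$ satisfies $(\star)$. Then the four conclusions of Theorem \ref{thm: main} hold.
\end{theorem}

In the algebraic category, the vanishing of $H^1(F,\Oo_F)$ is a technical assumption, which \cite{Li23,LZh26} were written to remove. In Theorem \ref{thm: fiber} it cannot be removed, even in relative dimension two (Example \ref{eg: torus}). We do not prove $(\star)$ for general Calabi-Yau manifolds, and the only non-projective fibers that we treat are the hyperk\"ahler ones.

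The algebraic proofs use the generic fiber and the minimal model program for pairs $(X,\De+\ep D)$. In our setting $S$ may have no non-constant meromorphic function, the relevant classes need not be classes of divisors, and $f$ need not be projective even locally on $S$. For big classes we use the K\"ahler minimal model program of Hacon and Xie \cite{HX26}. Big classes do not suffice, since fundamental domains usually reach the boundary of the big cone. The main new step is a relative semi-ampleness theorem for non-big transcendental classes (Proposition \ref{prop: semiample}), which leads to Shokurov polytopes for such classes (Theorem \ref{thm: polytope}). For hyperk\"ahler fibers of dimension greater than two, we also use the recent proofs of the SYZ conjecture \cite{EM26,OAI26}.

The paper is arranged as follows. Section \ref{sec: prelim} defines the cones and derives what we need from \cite{HX26}. Section \ref{sec: convex} collects facts from convex geometry. Section \ref{sec: polytope} proves semi-ampleness and constructs Shokurov polytopes. Section \ref{sec: generic} extends classes and bimeromorphic maps from a very general fiber to $X$. Theorems \ref{thm: main} and \ref{thm: fiber} are proved together in Section \ref{sec: proof}.

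\section{Preliminaries}\label{sec: prelim}

A \emph{space} means an irreducible normal compact K\"ahler space. A \emph{fibration} is a surjective morphism with connected fibers. A \emph{resolution} is a bimeromorphic morphism from a compact K\"ahler manifold. By Hironaka's Chow lemma, the fibers of a bimeromorphic morphism are connected by curves, every curve in its target is the image of a curve, and the negativity lemma holds for it. A \emph{very general} point is a point outside a countable union of locally closed analytic subsets of smaller dimension.

A divisor $D$ is \emph{vertical} for a fibration $X\to T$ if its support does not dominate $T$. It is \emph{very exceptional} if, in addition, every prime divisor of $T$ is dominated by a prime divisor of $X$ which is not contained in $\Supp D$. The positive and negative parts of $D$ are $D^+$ and $D^-$.

Let $H(X)=H^{1,1}_{\rm BC}(X,\Rr)$. We use one symbol for a divisor, its class and its current of integration, and sometimes omit pullbacks. On a point, the zero class counts as K\"ahler. Let $p:W\to X$ be a resolution. A class $\alpha\in H(X)$ is big or pseudo-effective if $p^*\alpha$ is so. Since plurisubharmonic functions on a normal space extend across subsets of codimension two, for every $p$-exceptional divisor $E\geq0$ we have
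\begin{equation}\label{eq: fixed}
\Tt\geq E\quad\text{for every closed positive current }\Tt\text{ in the class }p^*\alpha+E.
\end{equation}
If $X$ has rational singularities, then $p^*$ identifies $H(X)$ with the classes in $H(W)$ of degree zero on all curves contracted by $p$ \cite[Lemma 3.3]{HP16}.

\subsection{Cones of K\"ahler fibrations}\label{subsec: cones}

A space $X$ with rational singularities is \emph{cohomologically $\Qq$-factorial} if
\[
H(W)=p^*H(X)\oplus\bigoplus_i\Rr E_i,
\]
where the $E_i$ are the prime exceptional divisors of a resolution $p:W\to X$. This does not depend on $p$. It holds for manifolds, and it is equivalent to $\Qq$-factoriality if $X$ is projective. In general it implies that Weil divisors are $\Qq$-Cartier \cite[Proposition 12.1.4]{KM92}. We write $p_*:H(W)\to H(X)$ for the projection. The classes $p_*\omega$, where $p$ is any resolution and $\omega$ is K\"ahler, form an open convex cone $\MK(X)$, the modified K\"ahler cone.

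\begin{definition}
A \emph{K\"ahler klt Calabi-Yau fiber space} is a fibration $f:X\to S$ of spaces together with a $\Qq$-divisor $\De\geq 0$ such that $(X,\De)$ is klt, $X$ is cohomologically $\Qq$-factorial, and $\Oo_X(m(K_X+\De))\simeq f^*\Ll$ for some $m>0$ and some line bundle $\Ll$ on $S$.

A \emph{small modification} of $X/S$ is a bimeromorphic map $X\dto X'$ over $S$ which is an isomorphism in codimension one, with $X'$ a cohomologically $\Qq$-factorial space.
\end{definition}

The factoriality assumption costs nothing for our theorems (Remark \ref{rmk: factorial}). For a resolution $p:W\to X$, write $K_W+\De_W=p^*(K_X+\De)$. A local generator $\sigma$ of $\Ll$ gives a meromorphic $m$-canonical form on $W$ with divisor $-m\De_W$. Hence a small modification, with the strict transform of $\De$, is again a K\"ahler klt Calabi-Yau fiber space, with the same discrepancies. A common resolution identifies $H(X)$ with $H(X')$ and $\MK(X)$ with $\MK(X')$.

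Let $N^1(X/S)_\Rr$ be the quotient of $H(X)$ by the classes of degree zero on all curves contracted by $f$. For such a curve $C$, the linear form $\xi\mapsto p_*(\xi^{1,1})\cdot C$ on $H^2(W,\Rr)$ is rational. Thus $N^1(X/S)_\Rr$ is the quotient of $H^2(W,\Rr)$ by a rational subspace, and the image of $H^2(W,\Zz)$ is a lattice independent of $W$. We use the following cones in $N^1(X/S)_\Rr$:
\begin{enumerate}
\item $\Amp(X/S)$, the image of the K\"ahler cone, with closure $\bAmp(X/S)$;
\item $\Mov^\circ(X/S)$, the image of $\MK(X)$, with closure $\bMov(X/S)$;
\item $\Eff(X/S)$, generated by effective divisors and by the classes $p_*q^*\gamma$, where $p:W\to X$ is a resolution, $q:W\to Y$ is a morphism of spaces and $\gamma$ is a K\"ahler class on $Y$;
\item $\bAmp^e(X/S)=\bAmp(X/S)\cap\Eff(X/S)$ and $\bMov^e(X/S)=\bMov(X/S)\cap\Eff(X/S)$.
\end{enumerate}
On a projective manifold, every $(1,1)$-class is numerically equivalent to an $\Rr$-divisor, and every K\"ahler class to an ample one. So these are the usual cones when $X$ and $S$ are projective. The cone $\bAmp(X/S)$ never contains a line. The group $\PsAut(X/S,\De)$ consists of the small modifications $X\dto X$ which preserve $\Supp\De$, and $\Aut(X/S,\De)$ of those which are automorphisms.

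A class $\alpha\in H(X)$ is \emph{semi-ample over $S$} if $\alpha\in g^*\gamma+f^*H(S)$, where $g:X\to T$ is a fibration over $S$, the space $T$ has rational singularities, and $\gamma$ is K\"ahler. A class in $N^1(X/S)_\Rr$ is semi-ample if it has such a representative.

\begin{lemma}\label{lem: small}
Let $X\dto X'$ be a small modification over $S$.
\begin{enumerate}
\item It identifies $N^1(X/S)_\Rr$ with $N^1(X'/S)_\Rr$, preserving the lattices and the cones $\Mov^\circ$ and $\Eff$.
\item If $x\in\bAmp(X/S)$ is semi-ample on $X'$, then it is semi-ample on $X$. If $\Amp(X/S)$ meets $\bAmp(X'/S)$, then $X\dto X'$ is an isomorphism.
\item A semi-ample class in $N^1(X/S)_\Rr$ lies in a rational polyhedral subcone of $\bAmp^e(X/S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p:W\to X$ and $p':W\to X'$ be a common resolution. Corresponding classes satisfy $p^*\alpha=p'^*\alpha'+E$, with $E$ exceptional for both maps. If $\alpha$ is numerically trivial over $S$, then $E=0$ by the negativity lemma, so $\alpha'$ is numerically trivial over $S$. The other objects in (1) are defined on resolutions.

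In (2), apply the negativity lemma to $p$ and to $p'$ to get $E=0$. If $\alpha'$ defines $X'\to T$, then $W\to T$ contracts the curves contracted by $p$, and so factors through $X$. If $\Amp(X/S)$ meets $\bAmp(X'/S)$, then it meets $\Amp(X'/S)$, and we take $T=X'$ and argue symmetrically.

For (3), let $X\to T$ be defined by the class, and let $\tilde T\to T$ be a resolution. The classes in $H^2(\tilde T,\Rr)$ of degree zero on the contracted curves form a rational subspace. It has the same image in $N^1(X/S)_\Rr$ as its $(1,1)$-part $H(T)$. So the K\"ahler classes of $T$ fill an open cone in a rational subspace.
\end{proof}

\subsection{K\"ahler minimal models}

We use generalized klt pairs as in \cite{DHY23,HX26}. They have rational singularities \cite[Theorem 2.19]{DHY23}. Ours all originate from a manifold with a nef class $\theta$ and a simple normal crossing (snc) divisor $B$ with coefficients in $[0,1)$.

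\begin{theorem}[{\cite[Theorems 1.3, 1.4 and 1.5]{HX26}}]\label{thm: HX}
Let $(W,B+\theta)$ be a compact K\"ahler generalized klt pair of dimension $n$, and put $\xi=K_W+B+\theta$.
\begin{enumerate}
\item The dual $\overline{\rm NA}(W)$ of the nef cone is generated by $\overline{\rm NA}(W)_{\xi\geq0}$ and countably many rational curves $C$ with $0<-\xi\cdot C\leq 2n$.
\item Suppose that $W$ is smooth, $B+\theta$ is big and $\xi$ is pseudo-effective. Then a $\xi$-MMP with scaling terminates with a K\"ahler model on which $\xi$ is the pullback of a K\"ahler class by a fibration.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem: model}
Let $\gamma_Z$ be a K\"ahler class on a space $Z$ and let $n$ be an integer. There is a number $\lambda_0$ with the following property. Let $W\to Z$ be a morphism from an $n$-dimensional compact K\"ahler manifold. Let $B$ be snc with coefficients in $[0,1)$, let $\theta$ be nef and big, and let $\lambda\geq\lambda_0$. Suppose that $\xi=K_W+B+\theta+\lambda\gamma_Z$ is big.

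Then there is a bimeromorphic map $W\dto T$ over $Z$ which extracts no divisor, such that $T$ has rational singularities and, on a common resolution,
\[
\xi=\gamma+\Theta,
\]
with $\gamma$ K\"ahler on $T$ and $\Theta\geq0$ exceptional over $T$.
\end{lemma}
\begin{proof}
There is $c>0$ with $\gamma_Z\cdot C\geq c$ for all curves $C\subset Z$. Put $\lambda_0=2+2n/c$ and run a $\xi$-MMP. A $\xi$-negative extremal ray is $(K_W+B+\theta)$-negative, so it is $\gamma_Z$-trivial by Theorem \ref{thm: HX} (1). Inductively, every step is over $Z$ and is a step of a $(K_W+B+\theta)$-MMP.

On the last model $W_1$, the class $\xi$ is the pullback of a K\"ahler class by a bimeromorphic morphism $W_1\to T$. The pair induced on $T$ is generalized klt. By Theorem \ref{thm: HX} (1) again, $\xi-\gamma_Z$ is nef on $W_1$. Hence the curves contracted over $T$ are contracted over $Z$, and $W_1\to Z$ factors through $T$. The formula follows from the negativity lemma.
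\end{proof}

\begin{lemma}\label{lem: big}
Let $f:(X,\De)\to S$ be a K\"ahler klt Calabi-Yau fiber space, and let $\alpha\in H(X)$ be big modulo $f^*H(S)$.
\begin{enumerate}
\item There are resolutions $p:W\to X$ and $q:W\to T$ over $S$ such that $p^*\alpha=q^*\gamma+\Theta$ modulo $H(S)$, with $\gamma$ K\"ahler and $\Theta\geq0$ exceptional over $T$.
\item If the image of $\alpha$ lies in $\Amp(X/S)$, then $\alpha$ is K\"ahler modulo $f^*H(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is big. By \cite{Dem92}, on some resolution we have $p^*\alpha=\omega+A$, where $\omega$ is K\"ahler, $A\geq0$, and $\Supp A\cup\Supp\De_W$ is snc. For small $\ep>0$, the divisor $B=\De_W+\ep A$ has coefficients $<1$, and $B^-$ is $p$-exceptional. Apply Lemma \ref{lem: model} over $S$ to
\[
K_W+B^++\ep\omega=\ep p^*\alpha+B^-+c_1(\Ll)/m.
\]
By \eqref{eq: fixed}, the resulting exceptional divisor contains the pullback of $B^-$. Subtracting it and dividing by $\ep$ gives (1).

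In (2), $\Theta$ has non-negative degree on the curves contracted by $q$, so $\Theta=0$. Then $p$ and $q$ contract the same curves, so $X\simeq T$.
\end{proof}

We also need a form of Zariski's lemma.

\begin{lemma}\label{lem: negativity}
Let $g:X\to T$ be a fibration with $X$ cohomologically $\Qq$-factorial. A very exceptional $\Rr$-divisor $D\geq0$ whose class lies in the closure of $\MK(X)+g^*H(T)$ is zero.
\end{lemma}
\begin{proof}
Suppose that $D\neq0$. Put $n=\dim X$ and $k=\dim g(D)$, so $k\leq n-2$ and $k<\dim T$. Let $\omega$ be K\"ahler on $X$, let $l$ be the pullback of a K\"ahler class on $T$, and set
\[
b(x,y)=x\cdot y\cdot\omega^{n-k-2}\cdot l^k.
\]
The linear form $b(D,\cdot)$ vanishes on $g^*H(T)$. It is non-negative on $\MK(X)$, since a modified K\"ahler class pulls back to a K\"ahler class plus an effective exceptional divisor. Hence $b(D,D)\geq0$.

By the mixed Hodge-Riemann relations \cite{DN06}, $b$ has exactly one positive eigenvalue. As $b(l,l)\geq0$ and $b(l,\omega)>0$, it is negative semi-definite on $l^\perp$. Since $D\in l^\perp$, it follows that $b(D,\cdot)=c\,b(l,\cdot)$ for some $c$, and $c>0$ because $b(D,\omega)>0$. Therefore $b(l,l)=0$, that is, $k=\dim T-1$. Moreover $b(D,Q)=c\,b(l,Q)=0$ for every vertical prime divisor $Q$.

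Take a prime divisor $P\subset g(D)$. Since the fibers are connected and $D$ is very exceptional, there is a prime divisor $Q\not\subset\Supp D$ over $P$ such that $Q\cap\Supp D$ dominates $P$. Then $b(D,Q)>0$, a contradiction.
\end{proof}

\section{Geometry of convex cones}\label{sec: convex}

Let $V$ be a real vector space with a lattice, and let $\Gamma\subset\GL(V)$ preserve the lattice. A \emph{rational polyhedral fundamental domain} for a $\Gamma$-invariant cone $\Kk$ is a rational polyhedral cone $\Pi$ with $\Gamma\cdot\Pi=\Kk$ and $\gamma\Pi\cap\Int(\Pi)=\emptyset$ for $\gamma\neq1$. Polyhedral cones are closed and may contain lines.

For an open convex cone $C$, let $C_+$ be the convex hull of the rational points of $\bar C$. The action of $\Gamma$ on $C$ is \emph{of polyhedral type} if $C\subset\Gamma\cdot\Pi$ for some polyhedral cone $\Pi\subset C_+$. This property passes to subgroups of finite index, and to larger groups preserving $C$ and the lattice.

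\begin{theorem}[{\cite[3.8, 4.1, 4.14, 4.15]{Loo14}; see \cite[Section 3]{LZ22}}]\label{thm: Loo}
Let $C$ be a $\Gamma$-invariant open convex cone whose closure contains no line, and let $\Pi\subset C_+$ be a polyhedral cone.
\begin{enumerate}
\item Only finitely many $\gamma\in\Gamma$ satisfy $\gamma\Pi\cap\Pi\cap C\neq\emptyset$.
\item If $C\subset\Gamma\cdot\Pi$, then $\Gamma\cdot\Pi=C_+$, the cone $C_+$ has a rational polyhedral fundamental domain, and $\Gamma$ is finitely generated.
\end{enumerate}
\end{theorem}

The next lemma will take care of monodromy. For earlier descent statements of this kind, see \cite{BLL20,Gac25}.

\begin{lemma}\label{lem: descent}
Let $C$ be as in Theorem \ref{thm: Loo}, with the action of $\Gamma$ of polyhedral type. Let $G\subset \GL(V)$ be a finite group preserving $C$ and the lattice. Then the action on $C\cap V^G$ of the centralizer $Z$ of $G$ in $\Gamma$ is of polyhedral type.
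\end{lemma}
\begin{proof}
Take a rational polyhedral cone $\Pi$ with $\Gamma\cdot\Pi=C_+$. Apply Theorem \ref{thm: Loo} (1) to the group generated by $\Gamma$ and $G$, and call the resulting finite set $\Phi$. If $\gamma\in\Gamma$ and $\gamma\Pi$ meets $C\cap V^G$, then $g\mapsto\gamma^{-1}g\gamma$ maps $G$ to $\Phi$. If $\gamma$ and $\gamma'$ give the same map, then $\gamma'\gamma^{-1}\in Z$. So these $\gamma$ form finitely many cosets $Z\gamma_j$. The $Z$-translates of the cone generated by the $\gamma_j\Pi\cap V^G$ cover $C\cap V^G$.
\end{proof}

\begin{lemma}\label{lem: Dirichlet}
\begin{enumerate}
\item If $\Gamma$ is finite, then $V$ has a rational polyhedral fundamental domain.
\item Suppose that $\Gamma$ preserves a rational linear form $e\neq0$ and a rational definite quadratic form on $\ker e$. Let $R\subset\{e=1\}$ be an invariant rational polyhedron with non-empty interior such that $R/\Gamma$ is compact. Then $\Rr_{\geq0}\cdot R$ has a rational polyhedral fundamental domain.
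\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\Gamma$ acts faithfully and properly discontinuously by isometries of a rational Euclidean metric, on $V$ and on $\{e=1\}$ respectively. Take the Dirichlet cell of a rational point with trivial stabilizer. In (1) it is a rational polyhedral cone. In (2) its intersection with $R$ is compact, so it is cut out by finitely many of the defining rational inequalities. Take the cone over this intersection.
\end{proof}

\section{Semi-ampleness and Shokurov polytopes}\label{sec: polytope}

In this section, $f:(X,\De)\to S$ is a K\"ahler klt Calabi-Yau fiber space such that $\De$ is vertical and $X$ is terminal over a dense Zariski open subset of $S$. Small modifications inherit these properties.

Let $N_\sigma$ be the negative part in the divisorial Zariski decomposition \cite{Bou04}. A compact K\"ahler manifold $G$ has \emph{numerical dimension zero} if $K_G$ is pseudo-effective and its class is that of $N_\sigma(K_G)$. This class then contains only one closed positive current \cite[Proposition 3.13]{Bou04}. The condition holds for a point and passes to higher models.

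\begin{definition}
A class $\alpha\in H(X)$ is \emph{abundant} if
\[
\alpha=p_*(q^*\beta+D)\quad\text{modulo }f^*H(S),
\]
where $p:W\to X$ is a resolution, $q:W\to Y$ is a fibration over $S$ onto a compact K\"ahler manifold, the very general fiber $G$ of $q$ has numerical dimension zero, $\beta\in H(Y)$ is big, and $D\geq0$ is an $\Rr$-divisor vertical over $Y$.
\end{definition}

Big classes are abundant (take $Y=W$), and abundant classes are pseudo-effective modulo $f^*H(S)$. By our assumptions, $-\De_W|_G$ is an effective divisor in the class $K_G$, and its support contains the trace on $G$ of every $p$-exceptional divisor.

We first make a meromorphic fibration holomorphic by a small modification.

\begin{lemma}\label{lem: regularize}
Let $p:W\to X$ be a resolution and $q:W\to T$ a fibration over $S$ whose very general fiber $G$ has numerical dimension zero. Suppose that every prime divisor of $T$ is dominated by a prime divisor of $X$. Then there is a small modification $X'$ of $X/S$ such that $X'\dto T$ is a morphism.
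\end{lemma}
\begin{proof}
We may assume that $p$ is a log resolution. Put $B=\De_W^++\delta\Exc(p)$ for small $\delta>0$. Then $E=B-\De_W$ is effective with support $\Exc(p)$. Fix a K\"ahler class $\gamma$ on $T$ and a large $\lambda\geq\lambda_0$, with $\lambda_0$ as in Lemma \ref{lem: model}. Then
\[
\xi_0=K_W+B+\lambda q^*\gamma=E+q^*\gamma_0
\]
with $\gamma_0$ K\"ahler.

We claim that $N_\sigma(\xi_0)=E$. The divisor $E'=E-N_\sigma(\xi_0)$ is effective, and $E'+q^*\gamma_0$ is modified nef. So $E'|_G$ is modified nef. For large $c$, the divisor $A=-c\De_W|_G$ satisfies $A\geq E'|_G$, and therefore $A=N_\sigma(A)\leq A-E'|_G$. Thus $E'$ is vertical. It is very exceptional by assumption, so $E'=0$ by Lemma \ref{lem: negativity}.

Choose a K\"ahler class $\omega$ on $W$ so small that $\xi=\xi_0+\omega$ has $\Supp N_\sigma(\xi)=\Supp E$. We also require that $\xi$ lie on no hyperplane of $H(W)$ defined by a class in $H_2(W,\Qq)$. Lemma \ref{lem: model} gives $W\dto X'$ over $T$ and a common resolution $a:W'\to W$, $p':W'\to X'$ with $a^*\xi=p'^*\gamma'+\Theta$.

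Since $N_\sigma(\xi)\leq a_*\Theta$, all components of $E$ are contracted on $X'$. Conversely, let $Q\subset W$ be a contracted prime divisor. By \eqref{eq: fixed}, every closed positive current in $\xi+\ep Q$ dominates $\ep Q$. For small $\ep>0$ this class is $E$ plus a K\"ahler class, so $Q\subset\Supp E$. Hence $X\dto X'$ is an isomorphism in codimension one.

It remains to check factoriality. The sum of $p'^*H(X')$ and the span of the $p'$-exceptional divisors is the annihilator of the rational $1$-cycles $z$ which are contracted by $p'$ and orthogonal to all $p'$-exceptional divisors. For such a cycle we have $\xi\cdot a_*z=0$, so $a_*z$ vanishes on $H(W)$ by the choice of $\xi$. The $a$-exceptional divisors are $p'$-exceptional, so $z$ vanishes on $H(W')$. Thus $X'$ is cohomologically $\Qq$-factorial.
\end{proof}

\begin{remark}\label{rmk: factorial}
This proof does not use the factoriality of $X$. With $T=X$ it produces a small K\"ahler cohomologically $\Qq$-factorial model $X'\to X$ of any pair satisfying the other assumptions of this section.
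\end{remark}

The next proof follows the plan of the algebraic results on abundant log canonical divisors \cite{FM00,Lai11,HX13}: descend to the base of the fibration, take a model there, and lift it. Fiber integrals and regularization of currents take the place of the canonical bundle formula.

\begin{proposition}\label{prop: semiample}
Let $g:X\to Z$ be a fibration over $S$ and $\gamma_Z$ a K\"ahler class on $Z$. Suppose that $\alpha\in H(X)$ is pseudo-effective modulo $f^*H(S)$, that $\alpha+g^*\gamma_Z$ is abundant, and that $\alpha$ lies in the closure of $\MK(X)+g^*H(Z)$. Then $\alpha$ is semi-ample over $Z$ on a small modification of $X/Z$.
\end{proposition}
\begin{proof}
Take $p$, $q$, $\beta$, $D$, $G$ as in the definition, for the class $\alpha+g^*\gamma_Z$. Whenever we replace $Y$ by a higher model, we modify $W$ accordingly.

\medskip
\noindent Step 1. We arrange that $Y$ maps to $Z$. The restriction of $p^*(\alpha+g^*\gamma_Z)$ to $G$ is the restriction of a $p$-exceptional divisor, and $p^*\alpha|_G$ is pseudo-effective. So $cK_G-\gamma_Z|_G$ is pseudo-effective for large $c$. The only closed positive current in $cK_G$ is a divisor, so a K\"ahler form on $Z$ pulls back to zero on $G$. Hence $W\to Z$ factors meromorphically through $Y$, and we may assume that $Y\to Z$ is a morphism.

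The conclusion and the last hypothesis depend only on $\alpha$ modulo $g^*H(Z)$. So from now on we assume that $\alpha=p_*q^*\beta+D$, where $D\geq0$ is a divisor on $X$ which is vertical over $Y$.

\medskip
\noindent Step 2. We normalize $\beta$ and $D$. By Hironaka's flattening theorem, we may assume that every prime divisor of $X$ dominates either $Y$ or a prime divisor of $Y$. This remains true on higher models of $Y$. Call a prime divisor on such a model \emph{missing} if no prime divisor of $X$ dominates it. Each model has finitely many missing divisors, and their pullbacks to $W$ are $p$-exceptional. Divisors exceptional over $Y$ are missing.

For each prime divisor $P\subset Y$ which is not missing, let $d_P\geq0$ be the largest number with $D\geq d_P\,p_*q^*P$. Subtract $\sum d_P\,p_*q^*P$ from $D$ and add $\sum d_PP$ to $\beta$. Then, on $Y$ and on all higher models:
\begin{enumerate}
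\item[(a)] Every prime divisor which is not missing is dominated by a prime divisor of $X$ not contained in $\Supp D$.
\end{enumerate}
Write $q^*\beta+\tilde D=p^*\alpha+E$, where $\tilde D$ is the strict transform and $E$ is $p$-exceptional. Add large multiples of the missing divisors of $Y$ to $\beta$. This does not change $\alpha$, and afterwards no component of $E^-$ dominates a missing divisor. We claim:
\begin{enumerate}
\item[(b)] Let $\mu:Y'\to Y$ be a resolution, $\ep>0$, $z\in H(Z)$, and let $\Sigma'\geq0$ be a combination of missing divisors of $Y'$. Every closed positive current $\Tt$ in the class $\mu^*(\ep\beta+z)+\Sigma'$ dominates $\Sigma'$.
\end{enumerate}
First let $Y'=Y$. The current $q^*\Tt+\ep\tilde D+\ep E^-$ lies in the class $p^*(\ep\alpha+z)+\ep E^++q^*\Sigma'$, so it dominates $q^*\Sigma'$ by \eqref{eq: fixed}. Let $Q\subset W$ be a prime divisor dominating a missing divisor $P$. Then $Q$ is not a component of $\tilde D+E^-$, and the generic Lelong numbers satisfy $\nu(q^*\Tt,Q)=\mult_Q(q^*P)\,\nu(\Tt,P)$. This proves (b) for $Y'=Y$.

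In general, this case gives $\mu_*\Tt=\Tt_0+\mu_*\Sigma'$ with $\Tt_0\geq0$. The current $\Tt-\mu^*\Tt_0-\Sigma'$ is a combination of $\mu$-exceptional divisors whose class is zero. So it vanishes, and (b) follows.

Properties (a) and (b) persist on higher models. We may therefore assume that $\beta=\omega+A$, with $\omega$ K\"ahler and $A\geq0$ an $\Rr$-divisor. Let $\Sigma$ be the sum of the missing divisors of $Y$.

\medskip
\noindent Step 3. We construct a generalized pair on a model of $Y$. Let $\sigma$ be a local generator of $\Ll$, viewed as an $m$-canonical form on $W$. In local coordinates $y$ on $Y$, define $\psi$ by
\[
q_*\big(|\sigma|^{2/m}\big)=e^{-\psi}|dy|^2.
\]
Over a dense Zariski open subset of $Y$, these functions are the weights of a metric on the $\Qq$-line bundle $\frac1m\Ll-K_Y$. By \cite{BP08}, and by \cite{Cao17} for fibrations of compact K\"ahler manifolds, the fiberwise $m$-Bergman kernel metric on $mK_{W/Y}$ extends to all of $W$ with plurisubharmonic weights. Since $H^0(G,mK_G)$ is spanned by $\sigma/(dy)^m$, these weights are $\log|\sigma|^2+m\,\psi\circ q$, where $\sigma$ now stands for its coefficient in local coordinates on $W$. In particular, $\psi$ is plurisubharmonic on a dense Zariski open set.

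Let $P=\{y_1=0\}$ be a prime divisor of $Y$, dominated by a prime divisor $Q\subset W$. The weights above are bounded above near a general point of $Q$. So near a general point of $P$,
\[
\psi\leq\frac{\mult_Q\De_W}{\mult_Qq^*P}\,\log|y_1|^2+O(1).
\]
If $P$ is not missing, we can choose $Q$ with $\mult_Q\De_W\geq0$. Hence, for large $c$, the functions $\varphi=\psi+c\log|s_\Sigma|^2$ extend as plurisubharmonic functions in codimension one, and then everywhere. Here $s_\Sigma$ is a local equation of $\Sigma$. They are the potentials of a closed positive current $\Tt$ in the class $c_1(\Ll)/m-K_Y+c\Sigma$.

Fix $\ep>0$ such that $(W,\De_W+\ep q^*A)$ is sub-klt. By Fubini's theorem,
\begin{equation}\label{eq: integrable}
e^{-\varphi}\,|s_\Sigma|^{2c}\,|s_A|^{-2\ep}\quad\text{is locally integrable on }Y.
\end{equation}
By \cite[Proposition 3.7]{Dem92}, the class of $\Tt$ contains a current $\Tt'\geq-\frac\ep2\omega$ with analytic singularities whose potentials are at least $\varphi-O(1)$. So \eqref{eq: integrable} also holds for these potentials. Take a log resolution $\mu:Y'\to Y$ of $\Tt'$, $A$ and $\Sigma$. Then $\mu^*(\Tt'+\ep\omega)$ is the sum of a divisor $A'\geq0$ and a current $\geq\frac\ep2\mu^*\omega$ with bounded potentials. The class $\theta$ of this last current is nef and big. Define $B$ by
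\[
K_{Y'}+B=\mu^*(K_Y-c\Sigma+\ep A)+A'.
\]
By integrability, the coefficients of $B$ are $<1$. The components of $B^-$ are missing.

Let $B_1$ be $B^+$ plus a small positive multiple of the sum of the missing divisors of $Y'$, and put $\Sigma'=B_1-B$. Then $B_1$ is snc with coefficients in $[0,1)$, the components of $\Sigma'\geq0$ are exactly the missing divisors, and
\[
K_{Y'}+B_1+\theta=\ep\mu^*\beta+\Sigma'+c_1(\Ll)/m.
\]

\medskip
\noindent Step 4. Apply Lemma \ref{lem: model} over $Z$. We get $Y'\dto T$ over $Z$ such that, on a common resolution,
\[
\ep\beta+\Sigma'+z=\gamma+\Theta,
\]
with $z\in H(Z)$, $\gamma$ K\"ahler on $T$, and $\Theta\geq0$ exceptional over $T$. By (b), $\Theta$ dominates the pullback of $\Sigma'$. So all missing divisors of $Y'$ are contracted on $T$. As $Y'\dto T$ extracts no divisor, every prime divisor of $T$ is dominated by a prime divisor of $X$.

Lemma \ref{lem: regularize} now gives a small modification $X'$ with a fibration $g':X'\to T$. On $X'$ we have
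\[
\ep\alpha+z=g'^*\gamma+D',
\]
where $D'$ is the strict transform of $\ep D+p_*q^*\Theta$. By (a), and since $\Theta$ is exceptional over $T$, the effective divisor $D'$ is very exceptional over $T$. Its class lies in the closure of $\MK(X')+g'^*H(T)$. So $D'=0$ by Lemma \ref{lem: negativity}.
\end{proof}

The induction in the next proof is that of \cite{Sho96} and \cite[Lemma 7.1]{BCHM10}; compare \cite[Section 2.3]{LZ22}.

\begin{theorem}\label{thm: polytope}
Let $P\subset H(X)$ be a polyhedral cone which contains $f^*H(S)$ and consists of abundant classes. There are finitely many small modifications $X_j$ of $X/S$ and polyhedral cones $P_j\subset P$ such that $P_j$ is generated by classes semi-ample over $S$ on $X_j$, and
\[
P\cap\big(\MK(X)+f^*H(S)\big)\subset\bigcup_jP_j.
\]
\end{theorem}
\begin{proof}
Let $g:X'\to Z$ be a fibration over $S$, with $X'$ a small modification of $X$. Call $g$ \emph{adapted} if $g^*\gamma_Z\in P$ for some K\"ahler class $\gamma_Z$. For an adapted $g$ and a polytope $R\subset P$, put $U=R\cap(\MK(X)+g^*H(Z))$. We show by induction on $\dim R$ that $U$ is covered by finitely many polytopes in $R$, each having all its vertices semi-ample over $Z$ on one small modification of $X'/Z$. Since $f$ is adapted, this implies the theorem.

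By compactness, it suffices to cover $U$ near a point $x\in\bar U$. Both $x$ and $x+g^*\gamma_Z$ lie in $P$, so Proposition \ref{prop: semiample} applies. It gives a small modification $X''$ of $X'/Z$ and a fibration $g'':X''\to T$ over $Z$ with $x=g''^*\gamma$ modulo $H(Z)$, where $\gamma$ is K\"ahler. This settles the case $\dim R=0$. The fibration $g''$ is adapted, because $x+\lambda g^*\gamma_Z$ is the pullback of a K\"ahler class on $T$ for large $\lambda$.

Apply the induction hypothesis to $g''$ and the facets of $R$. We obtain finitely many polytopes $R_i\subset R$ and small modifications $X_i$ of $X''/T$. A vertex $y$ of $R_i$ has the form $\gamma'+z$, where $z\in H(T)$ and $\gamma'$ is K\"ahler on the target of a fibration $X_i\to T'$ over $T$. For small $t>0$ the class $(1-t)\gamma+tz$ is K\"ahler on $T$, so $(1-t)x+ty$ is semi-ample over $Z$ on $X_i$. Choose one $t_0>0$ which works for all these vertices. The class $x$ is also semi-ample over $Z$ on each $X_i$.

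A point $u\neq x$ of $U$ close to $x$ can be written as $(1-t)x+ty$, with $0<t\leq t_0$ and $y$ on a facet of $R$. Since $x\in g''^*H(T)$, we have $y\in\MK(X)+g''^*H(T)$, and so $y\in R_i$ for some $i$. Hence, near $x$, the set $U$ is covered by $\{x\}$ and the convex hulls of $x$ and $(1-t_0)x+t_0R_i$.
\end{proof}

\section{Generic properties of K\"ahler fibrations}\label{sec: generic}

In this section and the next, $f:(X,\De)\to S$ is as in Theorem \ref{thm: main} or Theorem \ref{thm: fiber}. So the general fiber $F$ is a manifold of dimension $k$ with torsion canonical bundle and $b_1(F)=0$. In particular $\De$ is vertical, and Section \ref{sec: polytope} applies. We write $\alpha_F$ for the restriction of a class $\alpha$ to $F$.

Choose resolutions $\tilde S\to S$ and $p:W\to X$ with a morphism $h:W\to\tilde S$. We can assume that there is a dense Zariski open set $S^\circ\subset\tilde S$, whose complement is a divisor, over which both resolutions are isomorphisms and $h$ is a submersion. Let $\pi$ be the monodromy group of $H^2(F,\Z{}\!\!)$ over $S^\circ$. The global invariant cycle theorem \cite[4.1.1]{Del71}, which holds for a compact K\"ahler $W$, says that $H^2(W,\Qq)\to H^2(F,\Qq)^\pi$ is surjective.

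For $\delta\in H^2(F,\Zz)$, consider on the universal cover of $S^\circ$ the locus where $\delta$ has type $(1,1)$, and the loci where the corresponding line bundle has at least a given number of independent sections. They are closed analytic subsets. Therefore parallel transport between very general fibers preserves $\NS(F)$ and the function $h^0$ on it. So it preserves effective classes and movable linear systems. From now on $F$ is very general.

\subsection{Extension of classes}

\begin{lemma}\label{lem: vertical}
If $\xi\in H^2(W,\Rr)$ and $\xi_F=0$, then $\xi=h^*\beta+D$ with $\beta\in H^2(\tilde S,\Rr)$ and $D$ a vertical $\Rr$-divisor. Every $\alpha\in H(X)$ with $\alpha_F=0$ is abundant, with $Y=\tilde S$.
\end{lemma}
\begin{proof}
Since $b_1(F)=0$, the Leray spectral sequence shows that over $S^\circ$ the class $\xi$ is the pullback of some $\beta^\circ\in H^2(S^\circ,\Rr)$. Take a K\"ahler class $\omega$ on $W$ with $\omega_F^k=1$. Then $\beta=h_*(\xi\cdot\omega^k)$ extends $\beta^\circ$. So $\xi-h^*\beta$ vanishes on $h^{-1}(S^\circ)$, and is the class of a divisor supported on the complement.

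If $\xi$ has type $(1,1)$, then so does $\beta$. Adding the pullback of a divisor on $\tilde S$ to $D$, and subtracting this divisor from $\beta$, we make $D$ effective. Adding the pullback of a large K\"ahler class on $S$, we make $\beta$ big.
\end{proof}

\begin{lemma}\label{lem: fiberwise big}
If $\alpha\in H(X)$ is big on very general fibers, then it is big modulo $f^*H(S)$.
\end{lemma}
\begin{proof}
Fix a K\"ahler class $\omega$ on $X$. Let $t_0$ be the infimum of the $t\in\Rr$ for which $\alpha+t\omega$ is big modulo $f^*H(S)$, and suppose that $t_0\geq0$. Take a sequence $t_j$ decreasing strictly to $t_0$. By Lemma \ref{lem: big}, on some resolution we have $\alpha+t_j\omega=\gamma_j+\Theta_j$ modulo $H(S)$. Choose one fiber $F$ which is general for all $j$. By \eqref{eq: fixed},
\[
\gamma_j^k\cdot F=\vol\big((\alpha+t_j\omega)_F\big)\geq\vol(\alpha_F)>0.
\]
There is $c$ independent of $j$ such that $c\omega-\gamma_j$ is pseudo-effective on this fiber. Since $\gamma_j$ is nef, $\gamma_j^{k-1}\cdot\omega\cdot F$ is bounded. So there is $\delta>0$ with $\gamma_j^k\cdot F>k\delta\,\gamma_j^{k-1}\cdot\omega\cdot F$ for all $j$.

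Let $n=\dim X$, let $\gamma_S$ be K\"ahler on $S$, and put $a=\gamma_j+\lambda\gamma_S$. The leading term of $a^n-n\delta\,a^{n-1}\cdot\omega$, as a polynomial in $\lambda$, is
\[
\binom nk\lambda^{n-k}\,\gamma_S^{n-k}\,\big(\gamma_j^k\cdot F-k\delta\,\gamma_j^{k-1}\cdot\omega\cdot F\big).
\]
So $a^n>n\delta\,a^{n-1}\cdot\omega$ for large $\lambda$, and $a-\delta\omega$ is big by Popovici's criterion for differences of nef classes \cite{Pop16}. Hence $t_j-\delta\geq t_0$ for all $j$, which is absurd.
\end{proof}

\begin{lemma}\label{lem: projective}
Suppose that the very general fibers are projective and satisfy $(\star)$. Put $U=\NS(F)_\Rr^\pi$.
\begin{enumerate}
\item Every $\pi$-invariant $(1,1)$-class on $F$ is numerically equivalent to a unique class in $U$. In particular, $U$ contains an ample class.
\item Every rational class in $U$ is the restriction of a $\Qq$-line bundle on $W$.
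\item If $\alpha\in H(X)$ and $\alpha_F\in\bMov^e(F)\cap U$, then $\alpha$ is abundant.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hodge structure $H^2(F,\Qq)^\pi$ is polarizable. So it is the direct sum of $U_\Qq$ and a substructure which has no non-zero morphism to $\Qq(-1)$. Curves have degree zero on the second summand. This proves (1); for the last assertion, apply it to the restriction of a K\"ahler class on $X$.

For (2), we correct a rational class by a fiber integral, a device also used in \cite{CH24}. By (1), it suffices to treat an ample class. Extend it to $\xi\in H^2(W,\Qq)$. By Lemma \ref{lem: vertical} and comparison of types, $\xi=\xi^{1,1}+h^*\tau$ with $\tau$ of type $(2,0)+(0,2)$. Then
\[
h_*(\xi^{k+1})=h_*\big((\xi^{1,1})^{k+1}\big)+(k+1)\,\xi_F^k\,\tau.
\]
So the rational class $\xi-h^*h_*(\xi^{k+1})/\big((k+1)\xi_F^k\big)$ has type $(1,1)$, and it restricts to $\xi_F$.

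For (3), we may assume that $\alpha_F\neq0$. By $(\star)$, $\alpha_F$ lies in a rational polyhedral subcone of $\bMov^e(F)\cap U$. So we can write $\alpha_F=\sum_{i=0}^l c_ie_i$, where $c_i>0$, the $e_i$ are rational classes in this cone, and $e_0=e_1+\dots+e_l$. The $e_i$ are semi-ample on minimal models of every very general fiber. After rescaling them by a common factor, $e_i$ is the restriction of a line bundle $L_i$ on $W$, the system $|e_i|$ has no fixed divisor, and its image has dimension $\kappa(e_i)$.

Let $Y_i$ be the image of $W\dto\mathbb P(h_*L_i)$. It is projective over $\tilde S$, so the sum of $c_1(\Oo(1))$ and the pullback of a large K\"ahler class on $\tilde S$ is a K\"ahler class $\beta_i$. Let $q:W'\to Y$ be a smooth K\"ahler model of the Stein factorization of $W\dto Y_0$, and let $p':W'\to X$ be the induced map. On very general fibers over $S$, the map $q$ is the Iitaka fibration of $e_0$. So its very general fiber is birational to a projective terminal variety with torsion canonical divisor, and has numerical dimension zero \cite[Chapter V]{Nak04}.

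Since $e_0-e_i$ is effective, we may assume that $Y$ maps to each $Y_i$. The class $\beta=\sum c_i\beta_i$ is big on $Y$, and $p'_*q^*\beta$ restricts to $\alpha_F$. Now apply Lemma \ref{lem: vertical} to $\alpha-p'_*q^*\beta$.
\end{proof}

\subsection{Extension of bimeromorphic maps}

Let $\Lambda$ be $\NS(F)$ modulo torsion if $F$ is projective, and $H^2(F,\Zz)$ otherwise. An element of $\Bir(F)$ acting trivially on $\Lambda$ fixes a K\"ahler class, so it is an automorphism. Since $F$ has no non-zero holomorphic vector field, $\Bir(F)\to\GL(\Lambda)$ has finite kernel \cite{Lie78}. In particular, $\Bir(F)$ is countable.

\begin{lemma}\label{lem: spread}
Let $\Gamma\subset\GL(\Lambda)$ be a finitely generated subgroup of the image of $\Bir(F)$ which commutes with $\pi$. Then a subgroup of finite index in $\Gamma$ is induced by elements of $\PsAut(X/S,\De)$.
\end{lemma}
\begin{proof}
Consider the pairs $(s,Z)$, where $s\in\tilde S$ and $Z$ is an effective $k$-cycle in $W_s\times W_s$. They form a closed analytic subset of the product of $\tilde S$ and the cycle space of $W\times W$. It has countably many irreducible components, and they are compact \cite{Fuj78,Lie78}. We take $F$ over a point outside the images of the components which do not dominate $\tilde S$.

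Thus the graph of any $b\in\Bir(F)$ lies in a dominant component. The general member of this component is reduced and irreducible, and has degree one over both factors. So it is the graph of a bimeromorphic map. By countability, the component is generically finite over $\tilde S$. The action of its members on cohomology is locally constant.

Apply this to lifts of generators of $\Gamma$. We obtain a generically finite Galois cover $S'\to\tilde S$, with group $G$, over which these lifts extend to bimeromorphic self-maps of the family. Since $\Gamma$ commutes with $\pi$, it acts on the local system over $S^\circ$ with fiber $\Lambda$. Let $\Gamma'$ be the group of bimeromorphic self-maps of the family over $S'$ which act on this local system through $\Gamma$. Then $\Gamma'\to\Gamma$ is surjective. Its kernel $K$ is finite, because any countable subgroup of $K$ embeds in the finite kernel attached to a single very general fiber.

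The group $G$ acts on $\Gamma'$, and trivially on $\Gamma$. To $b\in\Gamma'$ attach the map $G\to K$, $g\mapsto g(b)b^{-1}$. If $b$ and $b'$ give the same map, then $b^{-1}b'$ is $G$-invariant. So $(\Gamma')^G$ has finite index in $\Gamma'$. Its elements descend to $\Bir(X/S)$.

It remains to see that $\PsAut(X/S,\De)$ has finite index in $\Bir(X/S)$. An element $b\in\Bir(X/S)$ multiplies the form $\sigma$ by a meromorphic function from the base. It preserves the fiber integrals of $|\sigma|^{2/m}$, so this function has modulus one and is constant. Hence $b$ preserves log discrepancies.

There are finitely many exceptional divisors over $X$ with log discrepancy $\leq1$ \cite[Proposition 2.36]{KM98}, and they are vertical. Choose a proper closed analytic subset $S_1\subset S$ containing their images and $f(\Supp\De)$. The divisors over $X$ with log discrepancy $\leq1$ and image in $S_1$ form a finite set, which $\Bir(X/S)$ permutes. The kernel of this action lies in $\PsAut(X/S,\De)$.
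\end{proof}

\section{The cone conjecture for K\"ahler fibrations}\label{sec: proof}

\subsection{Hyperk\"ahler fibers}

Let $F$ be an irreducible hyperk\"ahler manifold, possibly a K3 surface, with Beauville-Bogomolov form $(\ ,\ )$. We use the following facts.
\begin{enumerate}
\item[(H1)] $F$ is projective if and only if $\NS(F)$ contains a class of positive square \cite{Huy99}.
\item[(H2)] A class in the positive cone which is positive on all rational curves is K\"ahler. A class in its closure which is non-negative on them is nef \cite{Bou01}.
\item[(H3)] Classes in the positive cone are big. Modified nef classes lie in its closure and pair non-negatively with pseudo-effective classes. Distinct prime divisors pair non-negatively \cite[Section 4]{Bou04}.
\item[(H4)] Bimeromorphic maps act by Hodge isometries. The group ${\rm Mon}^2(F)$ has finite index in ${\rm O}(H^2(F,\Zz))$. A Hodge isometry in ${\rm Mon}^2(F)$ which fixes the classes of all prime divisors is induced by a bimeromorphic map \cite[Corollary 5.7, Lemma 7.5]{Mar11}.
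\item[(H5)] If $F$ is projective, then $\Mov^\circ(F)_+$ has a rational polyhedral fundamental domain for the image of $\Bir(F)$ \cite[Theorem 6.25]{Mar11}. Every class in $\bMov^e(F)$ is nef on a birational projective hyperk\"ahler manifold \cite{MZ13,LP16}.
\item[(H6)] Nef line bundles with isotropic class are semi-ample \cite{EM26,OAI26}. For K3 surfaces this is classical.
\end{enumerate}

\begin{lemma}\label{lem: star}
Enriques surfaces and projective irreducible hyperk\"ahler manifolds satisfy $(\star)$.
\end{lemma}
\begin{proof}
For surfaces, use \cite[Theorem 2.1]{Kaw97} and log abundance. Let $F$ be hyperk\"ahler. By (H5) and \cite[Lemma 5.1 (1)]{LZ22}, we have $\bMov^e(F)\subset\Mov^\circ(F)_+$. So it suffices to show that each non-zero integral class $e\in\bMov(F)$ is semi-ample on a minimal model.

If $(e,e)>0$, use (H5) and the base point free theorem. If $(e,e)=0$, a very general small deformation of $(F,e)$ has Picard rank one. There $e$ is nef by (H2), and semi-ample by (H6). By semi-continuity, a multiple of $e$ is effective on $F$. Now use (H5) and (H6).
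\end{proof}

\subsection{The cone of the very general fiber}

Let $H_F$ be the space of $\pi$-invariant real $(1,1)$-classes on $F$. The restriction $H(X)\to H_F$ is surjective. Let $V\subset N^1(X/S)_\Rr$ be the image of its kernel. This is also the image of the kernel of $H^2(W,\Rr)\to H^2(F,\Rr)$, so it is rational. Let $N$ be the annihilator of $V$. We have surjections
\[
r:N^1(X/S)_\Rr\to N^\vee,\qquad\rho:H_F\to N^\vee,\qquad r([\alpha])=\rho(\alpha_F).
\]
The rational elements of $N$ are morphisms of Hodge structures $H^2(F,\Qq)^\pi\to\Qq(-1)$. They include the linear forms defined by the curves in $F$. The group $\Gamma_B$ preserves $V$. Let $\bar\Gamma$ be its image in $\GL(N^\vee)$.

\begin{proposition}\label{prop: fiber cone}
There are a $\bar\Gamma$-invariant cone $\Kk\supset r(\bMov^e(X/S))$, a rational polyhedral fundamental domain $\bar\Pi$ for $\Kk$, and a polyhedral cone $Q\subset H_F$ with $\rho(Q)=\bar\Pi$, such that
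\begin{enumerate}
\item every $\alpha\in H(X)$ with $\alpha_F\in Q$ is abundant, and
\item every point of $\Int(\bar\Pi)$ is the image of a class in $Q$ which is big on very general fibers.
\end{enumerate}
\end{proposition}
\begin{proof}
\noindent Case 1. $F$ is projective. It satisfies $(\star)$, by assumption or by Lemma \ref{lem: star}. By the description of $N$ and the proof of Lemma \ref{lem: projective} (1), $\rho$ identifies $U=\NS(F)^\pi_\Rr$ with $N^\vee$. Under this identification, $r([\alpha])$ is the numerical class of $\alpha_F$. Put
\[
C=\Mov^\circ(F)\cap U,\qquad\Kk=\bMov^e(F)\cap U.
\]
Then $\Kk=C_+$ by $(\star)$ and Theorem \ref{thm: Loo}. Modified K\"ahler and effective classes restrict to classes of the same kind on general fibers, so $r(\bMov^e(X/S))\subset\Kk$. A pseudo-automorphism restricts to a birational map of a very general fiber, so $\bar\Gamma$ preserves $C$.

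The group $\pi$ preserves $\Mov^\circ(F)$ and fixes an ample class, so its image in $\GL(\Lambda)$ is finite. By Lemma \ref{lem: descent}, its centralizer in the image of $\Bir(F)$ acts on $C$ with polyhedral type. By Theorem \ref{thm: Loo}, a finitely generated subgroup of this centralizer has the same image in $\GL(U)$. By Lemma \ref{lem: spread}, the action of $\bar\Gamma$ on $C$ is of polyhedral type. Theorem \ref{thm: Loo} gives $\bar\Pi$, and we take $Q=\bar\Pi\subset U$. Then (1) is Lemma \ref{lem: projective} (3), and (2) holds because $\Int(\bar\Pi)\subset C$.

\medskip
Otherwise, $F$ is a non-projective hyperk\"ahler manifold. The Hodge structure $H^2(F,\Rr)^\pi$ contains a K\"ahler class, so the form $(\ ,\ )$ is non-degenerate on it. This identifies $N$ with a rational subspace of $\NS(F)_\Rr^\pi$, and $\rho(a)$ with $(a,\cdot)|_N$. By (H1), $N$ is negative semi-definite. By (H4), $\bar\Gamma$ acts on it by isometries. In both remaining cases, $Q$ will be generated by classes in the positive cone. So (1) will follow from (H3) and Lemmas \ref{lem: vertical} and \ref{lem: fiberwise big}.

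\medskip
\noindent Case 2. $N$ is negative definite. Then $\bar\Gamma$ is finite. Take $\Kk=N^\vee\simeq N$, and take $\bar\Pi$ from Lemma \ref{lem: Dirichlet} (1), with generators $x_i$. The projection $a_0$ of an invariant K\"ahler class to $N^\perp$ lies in the positive cone. Let $Q$ be generated by $a_0$ and the $x_i+\lambda a_0$, for large $\lambda$.

\medskip
\noindent Case 3. $N$ is degenerate. Its radical is spanned by a primitive integral class $e$ in the closure of the positive cone. This class also spans the radical of $\NS(F)$, and it is fixed by $\bar\Gamma$.

All curves have degree zero against $e$. So $e$ is nef by (H2), and semi-ample by (H6). Write $\dim F=2d$. The fibration defined by $e$ has a $d$-dimensional projective base. If $D\subset F$ is a prime divisor and $\omega$ is K\"ahler, then $(D,e)=0$, so $D\cdot e^d\cdot\omega^{d-1}=0$ by the Fujiki relation. Hence $D$ is vertical for this fibration, and
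\begin{equation}\label{eq: kD}
c_De-D\text{ is effective for some }c_D>0.
\end{equation}
Only finitely many prime divisors are not proportional to $e$, because they give non-zero vectors with pairwise non-negative products in the negative definite space $\NS(F)_\Rr/\Rr e$.

We claim that $a\mapsto(a,D)$ factors through $\rho$. Let $a\in\ker\rho$. Then $(a,e)=0$, and $a$ has degree zero on all curves in $F$. For any $t\in\Rr$ and large $\lambda$, the class $\omega+ta+\lambda e$ is K\"ahler by (H2). Thus $(\omega,D)+t(a,D)\geq0$ for all $t$, which proves the claim. We write $x(D)$ for the induced rational linear form on $N^\vee$, and put
\[
R=\{x\in N^\vee\mid x(e)=1,\ x(D)\geq0\text{ for all prime divisors }D\subset F\},\qquad\Kk=\Rr_{\geq0}\cdot R.
\]
Then $R$ is a $\bar\Gamma$-invariant rational polyhedron with non-empty interior.

Let $x=r([\alpha])$ with $[\alpha]\in\bMov^e(X/S)$. By (H3) and \eqref{eq: kD}, we have $0\leq x(D)\leq c_Dx(e)$ for all $D$. If $x(e)>0$, then $x\in\Kk$. Suppose that $x(e)=0$. We can choose $\alpha$ such that $\alpha_F$ is pseudo-effective. Write $\alpha_F=a+E$, with $E=N_\sigma(\alpha_F)$. The class $a$ is modified nef and $(a,e)=0$, so $a\in\Rr e$. Then $(E,E)=x(E)=0$, so the class of $E$ lies in $\Rr e$ too. Hence $x=0\in\Kk$.

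Next we show that $R/\bar\Gamma$ is compact. Let $N_0\subset N$ be the subspace orthogonal to all prime divisors. For $v\in N_0$, consider the Eichler transvection
\[
t_v(a)=a+(a,e)v-(a,v)e-\tfrac12(v,v)(a,e)e.
\]
It is a Hodge isometry which commutes with $\pi$ and fixes all prime divisor classes, and $t_{v+v'}=t_vt_{v'}$. By (H4) and Lemma \ref{lem: spread}, for all $v$ in a lattice of full rank in $N_0$, it is induced by an element of $\PsAut(X/S,\De)$. It acts on $R$ as the translation by $\rho(v)$, like the Mordell-Weil translations in \cite{Kaw97}. The functions $x(D)$ are bounded on $R$ by \eqref{eq: kD}, and their common level sets are translates of $\rho(N_0)$. So $R/\bar\Gamma$ is compact.

Lemma \ref{lem: Dirichlet} (2) gives $\bar\Pi$, generated by points $x_i\in R$. Choose $a_i\in H_F$ with $\rho(a_i)=x_i$. Since $\rho(e)=0$ and $(a_i,e)=1$, we can let $Q$ be generated by the $a_i+\lambda e$, for large $\lambda$.
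\end{proof}

\subsection{Fundamental domains}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: fiber}]
Take $\bar\Pi$ and $Q$ from Proposition \ref{prop: fiber cone}, and put
\[
P=\{\alpha\in H(X)\mid\alpha_F\in Q\},\qquad\Pi_0=\bMov(X/S)\cap r^{-1}(\bar\Pi).
\]
Then $\bMov^e(X/S)\subset\Gamma_B\cdot\Pi_0$. In particular, $\Pi_0$ has non-empty interior. Apply Theorem \ref{thm: polytope} to $P$. We get finitely many $X_j$ and $P_j$. The image $\Pi_j$ of $P_j$ in $N^1(X/S)_\Rr$ is a polyhedral cone in $\Pi_0\cap\bAmp(X_j/S)$.

\medskip
\noindent Step 1. We show that $\Pi_0=\bigcup_j\Pi_j$. The union is closed, so it suffices to consider a point $x\in\Int(\Pi_0)$ which lies on no rational hyperplane. It has a modified K\"ahler representative. By Proposition \ref{prop: semiample}, this representative is semi-ample over $S$ on a small modification $X'$. It is big, so the associated fibration is bimeromorphic. By the choice of $x$, this fibration contracts no curve. Hence $x\in\Amp(X'/S)$.

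By Proposition \ref{prop: fiber cone} (2) and the definition of $V$, the class $x$ also has a representative $\alpha\in P$ which is big on very general fibers. By Lemmas \ref{lem: fiberwise big} and \ref{lem: big} (2), $\alpha$ is K\"ahler on $X'$ modulo $H(S)$. So $\alpha\in\MK(X)+f^*H(S)$, and $\alpha$ lies in some $P_j$.

\medskip
\noindent Step 2. We prove (3) and (4). By Step 1, the convex cone $\Pi_0$ is generated by finitely many classes, each semi-ample on a small modification. By Lemma \ref{lem: small} (3), it is contained in a rational polyhedral cone $\Pi'\subset\bMov^e(X/S)$. So $\Pi_0=\Pi'\cap r^{-1}(\bar\Pi)$ is rational polyhedral, and
\begin{equation}\label{eq: cover}
\Gamma_B\cdot\Pi_0=\bMov^e(X/S).
\end{equation}
Proposition \ref{prop: semiample}, with $Z=S$, applies to every class in $P_j$. This proves (4).

Let $X'$ be a small modification such that $\Amp(X'/S)$ meets $\Pi_0$. By Lemma \ref{lem: small} (2), it is one of the $X_j$, compatibly with the maps from $X$. With \eqref{eq: cover}, this proves (3). Moreover, $\Pi_0\cap\bAmp(X'/S)$ is the closure of $\Pi_0\cap\Amp(X'/S)$, so it is the union of the $\Pi_j$ with $X_j=X'$. By Lemma \ref{lem: small} (3), it is contained in a rational polyhedral subcone of $\bAmp^e(X'/S)$. Hence it is rational polyhedral.

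\medskip
\noindent Step 3. We prove (1). The kernel $K$ of $\Gamma_B\to\bar\Gamma$ preserves $\Pi_0$. So it permutes the finitely many full-dimensional cones $\Pi_0\cap\bAmp(X'/S)$. These are rational polyhedral and contain no line, so their stabilizers are finite. Hence $K$ is finite.

By Lemma \ref{lem: Dirichlet} (1), $K$ has a rational polyhedral fundamental domain $\Pi_K$ in $N^1(X/S)_\Rr$. Put $\Pi=\Pi_0\cap\Pi_K$. Then $\Gamma_B\cdot\Pi=\bMov^e(X/S)$. If $\gamma\Pi$ meets $\Int(\Pi)$, then $\gamma\bar\Pi$ meets $\Int(\bar\Pi)$, so $\gamma\in K$, and then $\gamma=1$.

\medskip
\noindent Step 4. We prove (2), passing from the movable to the ample cone as in \cite{Xu24,GLSW24}. By Lemma \ref{lem: small} (2), the stabilizer of $\Amp(X/S)$ in $\Gamma_B$ is $\Gamma_A$. By Step 2, the $\gamma\in\Gamma_B$ for which $\gamma\Pi_0$ meets $\Amp(X/S)$ therefore form finitely many cosets $\Gamma_A\gamma_i$. The cones $\gamma_i\Pi_0\cap\bAmp(X/S)$ generate a rational polyhedral cone $\Pi_A\subset\bAmp^e(X/S)$ with $\Amp(X/S)\subset\Gamma_A\cdot\Pi_A$.

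By Theorem \ref{thm: Loo}, the cone $\Amp(X/S)_+=\Gamma_A\cdot\Pi_A$ has a rational polyhedral fundamental domain, and it is contained in $\bAmp^e(X/S)$. The reverse inclusion follows from (4) and Lemma \ref{lem: small} (2), (3).
\end{proof}

\begin{remark}
Compactness of $S$ does not exclude the quasi-projective bases of \cite[Theorem 1.4]{LZ22}. Given such a K3 fibration, take a relative good minimal model of a smooth compactification \cite[Theorem 1.1]{HX13}, and apply Theorem \ref{thm: main} to its morphism to the relative canonical model. Restricting \eqref{eq: cover} gives \cite[Conjecture 1.2 (1)]{LZ22} for the original fibration, and \cite[Theorem 1.3]{LZ22} applies.
\end{remark}

We end by showing that the assumption on holomorphic $1$-forms is needed.

\begin{example}\label{eg: torus}
Let $E$ and $S$ be elliptic curves with ${\rm End}(E)=\Zz$, and put $A=E\times E$. The group ${\rm Ext}^1(S,E)$ of extensions of complex tori is the quotient of a non-zero complex vector space by a countable subgroup \cite[Chapter 1]{BL99}. Choose two $\Zz$-independent elements of it, and let
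\[
0\to A\to X\to S\to0
\]
be the corresponding extension, with class $\xi\in{\rm Ext}^1(S,E)^2$. Then $X\to S$ is a smooth K\"ahler Calabi-Yau fiber space. Its fibers are projective and satisfy $(\star)$ \cite[Theorem 2.1]{Kaw97}.

Every positive definite Hermitian form on the tangent space of $A$ extends to one on the tangent space of $X$. So $N^1(X/S)_\Rr=N^1(A)_\Rr$, and both $\Amp(X/S)$ and $\Mov^\circ(X/S)$ equal the round three-dimensional cone $\Amp(A)$. A pseudo-automorphism of $X/S$ is an affine map. Its linear part induces $u\in\GL_2(\Zz)$ on $A$ with $u\xi=\xi$, so $u=1$. Hence $\Gamma_A=\Gamma_B=\{1\}$, and neither cone has a rational polyhedral fundamental domain.
\end{example}

\begin{question}
Suppose that the very general fiber is finitely covered by a product of projective Calabi-Yau manifolds satisfying $(\star)$ and arbitrary irreducible hyperk\"ahler manifolds, with all factors simply connected. Do the conclusions of Theorem \ref{thm: main} hold?
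\end{question}

\begin{thebibliography}{BCHM10}

\bibitem[AV17]{AV17} E. Amerik and M. Verbitsky, \emph{Morrison-Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BL99]{BL99} C. Birkenhake and H. Lange, \emph{Complex tori}, Birkh\"auser, 1999.

\bibitem[BLL20]{BLL20} M. Bright, A. Logan and R. van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. 6 (2020).

\bibitem[Bou01]{Bou01} S. Boucksom, \emph{Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne}, C. R. Acad. Sci. Paris 333 (2001).

\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

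\bibitem[BP08]{BP08} B. Berndtsson and M. P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008).

\bibitem[Cao17]{Cao17} J. Cao, \emph{Ohsawa-Takegoshi extension theorem for compact K\"ahler manifolds and applications}, in Complex and symplectic geometry, Springer, 2017.

\bibitem[CH24]{CH24} B. Claudon and A. H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, preprint, 2024.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[DHY23]{DHY23} O. Das, C. Hacon and J. I. Y\'a\~nez, \emph{MMP for generalized pairs on K\"ahler 3-folds}, preprint, 2023.

\bibitem[DN06]{DN06} T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006).

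\bibitem[EM26]{EM26} P. Engel and M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FM00]{FM00} O. Fujino and S. Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000).

\bibitem[Fuj78]{Fuj78} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978).

\bibitem[Gac25]{Gac25} C. Gachet, \emph{Well-clipped cones under finite quotients and applications to the cone conjecture}, arXiv:2504.01753.

\bibitem[GLSW24]{GLSW24} C. Gachet, H.-Y. Lin, I. Stenger and L. Wang, \emph{The effective cone conjecture}, preprint, 2024.

\bibitem[HP16]{HP16} A. H\"oring and T. Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. 203 (2016).

\bibitem[HPX24]{HPX24} A. H\"oring, G. Pacienza and Z. Xie, \emph{On the relative cone conjecture for families of IHS manifolds}, arXiv:2410.11987.

\bibitem[Huy99]{Huy99} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

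\bibitem[HX13]{HX13} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem[HX26]{HX26} C. Hacon and L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[Kaw97]{Kaw97} Y. Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. 8 (1997).

\bibitem[KM92]{KM92} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lai11]{Lai11} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011).

\bibitem[Li23]{Li23} Z. Li, \emph{On the relative Morrison-Kawamata cone conjecture (II)}, arXiv:2309.04673.

\bibitem[Lie78]{Lie78} D. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978.

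\bibitem[Loo14]{Loo14} E. Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).

\bibitem[LP16]{LP16} C. Lehn and G. Pacienza, \emph{Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. 3 (2016).

\bibitem[LZ22]{LZ22} Z. Li and H. Zhao, \emph{On the relative Morrison-Kawamata cone conjecture}, arXiv:2206.13701.

\bibitem[LZh26]{LZh26} Z. Li and Z. Zheng, \emph{On the relative Morrison-Kawamata cone conjecture (III): fundamental domains for degenerate cones}, arXiv:2612.23839.

\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

\bibitem[Mor93]{Mor93} D. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).

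\bibitem[MS24]{MS24} J. Moraga and T. Stark, \emph{The geometric cone conjecture in relative dimension two}, arXiv:2409.13068.

\bibitem[MZ13]{MZ13} D. Matsushita and D.-Q. Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, Math. Res. Lett. 20 (2013).

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[Pop16]{Pop16} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[Sho96]{Sho96} V. V. Shokurov, \emph{3-fold log models}, J. Math. Sci. 81 (1996).

\bibitem[Tot10]{Tot10} B. Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

\bibitem[Xu24]{Xu24} F. Xu, \emph{On the cone conjecture for certain pairs of dimension at most 4}, preprint, 2024.

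\bibitem[Xu26]{Xu26} F. Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
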